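\documentclass{article}

\usepackage{amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\tpa}{{\sffamily TPA}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A short analysis of the Tootsie Pop Algorithm for high dimensional
integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tootsie Pop Algorithm of Huber and Schott compares the measures of two
sets by shrinking the larger one at random until the smaller is reached.
Their main theorem says that two phases of this procedure give an
$(\epsilon,\delta)$ approximation of the ratio $e^\lambda$ of the measures
from $\Theta(\lambda^2\epsilon^{-2}\ln(\delta^{-1}))$ samples on average.
Earlier analyses prove a concentration result for each phase and then combine
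the two. Here the error bound for the second phase is simply averaged over the
outcome of the first, which takes two lines. The proof is self-contained and
gives the theorem with its original constants. The same two lines yield an
approximation that holds for all the intermediate sets at once.
\end{abstract}

\section{Introduction}

Integrals and sums in high dimension can often be written as a ratio
$\mu(B)/\mu(B')$, where $B' \subset B$ and $B'$ is far too small to be hit by
sampling from $B$. Set
\[
\lambda = \ln(\mu(B)/\mu(B')).
\]
Huber and Schott~\cite{hs} introduced the Tootsie Pop Algorithm (\tpa) for
this problem. A run of {\tpa} returns a Poisson random variable with mean
$\lambda$. The number of runs needed for a given accuracy depends on
$\lambda$ itself, so a first phase of runs is used to decide the length of a
second.

The main theorem of~\cite{hs} is that this two phase procedure is a randomized
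approximation scheme with expected cost of order $\lambda^2$. It is
Theorem~4.1 there, and it rests on their Theorem~2.1, which gives the law of
the steps in a run. (Numbering and comments refer to the 2011 arXiv version.)
Both are proved below in full generality. The only background needed is
Markov's inequality and the basic properties of the Poisson process.

\paragraph{Previous work}
{\tpa} is related to the nested sampling of Skilling~\cite{skilling}, and the
Poisson process behind it is the one from the classical theory of record
values~\cite[Chapter 4]{resnick}. Guyader, Hengartner and
Matzner-L{\o}ber~\cite{ghm} and Walter~\cite{walter} used this process for
rare event simulation. For Gibbs distributions, where a step has an explicit
formula, Kolmogorov~\cite{kolmogorov} and Harris et al.~\cite{hklyz} found the
law of the step by a short direct calculation.

Two phase schemes for {\tpa} were analyzed in~\cite{hs}, by Banks et
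al.~\cite{bghp}, and, with a different estimator, by Huber~\cite{huber}. All
three proofs follow one plan. They define what it means for the first phase
to succeed, and bound the chance that it does not. They show that success
makes the second phase demanding enough, bound the chance that the second
phase fails, and add the two failure probabilities. In~\cite{hs} the tail
bound used for both phases is in turn derived from a maximal inequality for
continuous time martingales.

Two stage estimation is much older than {\tpa}. The idea of averaging over
the first stage goes back to Stein~\cite{stein}, and Birnbaum and
Healy~\cite{bh} gave two stage estimates of a Poisson mean with prescribed
variance. Connell~\cite{connell} studied two stage estimates of a Poisson
mean with prescribed error and confidence.

\paragraph{The new proof}
Of the plan above, only the bound for the second phase is needed. If the
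first phase returns the count $N_1$, that bound has the form $2e^{-xN_1}$ for
a constant $x$. Since $N_1$ is Poisson, the mean of this quantity is known
exactly, and it is less than $\delta$. There is no success event, no tail
bound for the first phase, no division of $\delta$ between the phases, and no
martingale. Applying Stein's idea to the Chernoff bound in this way is the
contribution of this note.

For the law of the steps, the two sided approximation argument of~\cite{hs} is
replaced by one identity between events. This is the familiar probability
integral transform, arranged as in~\cite[Proposition 12]{hklyz}, with a choice
of index that makes it work for any family of nested sets.

\subsection{Organization}
Section~\ref{SEC:tpa} defines {\tpa} and finds the law of a run.
Section~\ref{SEC:running} completes the proof of the main theorem.
Section~\ref{SEC:omnithermal}, which is not needed for that proof, recovers
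the remaining theorem of~\cite{hs} and extends the two phase guarantee to all
intermediate sets. Section~\ref{SEC:conclusions} comments on other choices of
parameters.

\section{The Tootsie Pop Algorithm}
\label{SEC:tpa}

The setting, taken from~\cite{hs}, consists of the following.
\begin{enumerate}
\item Measurable sets $A(b)$, for $b \in \mathbf{R}\cup\{\infty\}$, in a space
with measure $\mu$. The sets increase with $b$.
\item The function $m(b) = \mu(A(b))$, which is continuous on this index set
and tends to $m(-\infty) = 0$ as $b \to -\infty$.
\item A shell $B = A(\beta_B)$ containing a center $B' = A(\beta_{B'})$, with
$0 < \mu(B') \leq \mu(B) < \infty$.
\end{enumerate}
A run begins at $\beta_0 = \beta_B$ and repeats two steps for
$i = 0,1,2,\ldots$.
\begin{enumerate}
\item Sample $Y_i$ from the normalized restriction of $\mu$ to $A(\beta_i)$.
\item Put $\beta_{i+1} = \inf\{b : Y_i \in A(b)\}$.
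\end{enumerate}
The output is the first $i$ for which $Y_i \in B'$. The algorithm stops
there, but for the analysis let the sequence continue forever.

\begin{thm}[Theorem 2.1 of~\cite{hs}]
\label{THM:steps}
The steps $E_i = \ln m(\beta_i) - \ln m(\beta_{i+1})$ are independent, and
each is exponential with mean 1.
\end{thm}

\begin{proof}
Condition on $Y_0,\ldots,Y_{i-1}$, and assume inductively that
$m(\beta_i) > 0$. Given $t > 0$, let $c < \beta_i$ be the \emph{least} number
with $m(c) = e^{-t}m(\beta_i)$. It exists because $m$ is continuous and tends
to 0. Then $m(b) < m(c)$ exactly when $b < c$, so
\[
\{E_i > t\} = \{\beta_{i+1} < c\} = \Big\{Y_i \in \bigcup_{b<c}A(b)\Big\}.
\]
The union is increasing, so this event has conditional probability
$\lim_{b \uparrow c} m(b)/m(\beta_i) = e^{-t}$. Thus $E_i$ is exponential with
mean 1 and independent of the earlier steps. In particular it is almost
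surely finite, so $m(\beta_{i+1}) > 0$.
\end{proof}

\subsection{From exponential steps to Poisson counts}
By Theorem~\ref{THM:steps}, the sums
$S_i = E_0 + \cdots + E_i = \ln(\mu(B)/m(\beta_{i+1}))$ are the arrival times
of a Poisson process of rate 1 (see~\cite{kingman}). Write
$\tau(b) = \ln(\mu(B)/m(b))$. If $Y_i \in A(b)$ then $\beta_{i+1} \leq b$, and
otherwise $\beta_{i+1} \geq b$. Hence
\begin{equation}
\label{EQN:count}
S_i < \tau(b) \ \Longrightarrow\ Y_i \notin A(b)
 \ \Longrightarrow\ S_i \leq \tau(b).
\end{equation}
Take $b = \beta_{B'}$, so that $\tau(b) = \lambda$. Almost surely no $S_i$
equals $\lambda$, so the output is the number of arrivals in $[0,\lambda]$,
which is Poisson with mean $\lambda$. Therefore a run uses $1+\lambda$ samples
on average, and the outputs of $k$ independent runs sum to a Poisson random
variable with mean $k\lambda$.

\section{Running time of the two phase method}
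\label{SEC:running}

The one estimate required is the usual Chernoff bound~\cite{chernoff}.

\begin{lem}
\label{LEM:chernoff}
Let $k \geq 0$ and $0 < a \leq \lambda$. If $N$ is Poisson with mean
$k\lambda$, then
\[
\Pr(|N - k\lambda| \geq ka)
 \leq 2\exp\left(-\frac{ka^2}{2\lambda}\left(1-\frac{a}{\lambda}\right)\right).
\]
\end{lem}

\begin{proof}
Let $\theta = \pm a/\lambda$. As $|\theta| \leq 1$, the exponential series
gives
$e^\theta - 1 - \theta \leq \theta^2/2 + (e - 5/2)|\theta|^3
 \leq \theta^2(1+|\theta|)/2$, and so
\begin{equation}
\label{EQN:mgf}
\E\big[e^{\theta(N-k\lambda)}\big] = e^{k\lambda(e^\theta - 1 - \theta)}
 \leq \exp\left(\frac{ka^2}{2\lambda}\left(1+\frac{a}{\lambda}\right)\right).
\end{equation}
For each sign of $\theta$, apply Markov's inequality at the level
$\exp(ka^2/\lambda)$.
\end{proof}

As in~\cite{hs}, assume $\lambda \geq 1$. Fix $\delta \in (0,1)$ and
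$\epsilon \in (0,e-1)$, and let $a = \ln(1+\epsilon) \in (0,1)$. This range
of $\epsilon$ is the whole range in which the following procedure is defined.
The procedure is that of~\cite{hs}, with the numbers of runs rounded up to
integers.

\begin{description}
\item[Phase I] Make $k_1 = \lceil 2a^{-2}(1-a)^{-1}\ln(2/\delta)\rceil$ runs,
and call their total output $N_1$.
\item[Phase II] Make $k_2 = \lceil N_1/(1-a) \rceil$ fresh runs, and call
their total output $N_2$. Return $\hat A = \exp(N_2/k_2)$, reading $0/0$ as 0.
\end{description}

\begin{thm}[Theorem 4.1 of~\cite{hs}]
\label{THM:main}
The estimate satisfies
\[
\Pr\left((1+\epsilon)^{-1} < \frac{\hat A}{\mu(B)/\mu(B')} < 1+\epsilon\right)
 > 1-\delta.
\]
The expected number of samples is
$\Theta(\lambda^2\epsilon^{-2}\ln(\delta^{-1}))$, with absolute constants for
$\epsilon \leq 1$ and $\delta \leq 1/2$.
\end{thm}

\begin{proof}
Let $F$ be the event $|N_2 - k_2\lambda| \geq k_2a$, which includes the case
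$k_2 = 0$. Outside $F$, $|\ln \hat A - \lambda| < a$, as required.

Put $x = a^2/(2\lambda)$. Given $N_1$, the count $N_2$ is Poisson with mean
$k_2\lambda$. Since $k_2(1-a/\lambda) \geq k_2(1-a) \geq N_1$,
Lemma~\ref{LEM:chernoff} gives
\begin{equation}
\label{EQN:conditional}
\Pr(F \mid N_1) \leq 2e^{-xN_1}.
\end{equation}
Now $N_1$ is Poisson with mean $k_1\lambda$, and
$1 - e^{-x} \geq x(1-x) > x(1-a)$. Taking expectations,
\begin{equation}
\label{EQN:average}
\Pr(F) \leq 2\exp\big(-k_1\lambda(1-e^{-x})\big)
 < 2\exp\big(-k_1a^2(1-a)/2\big) \leq \delta.
\end{equation}

The expected number of samples is $(1+\lambda)(k_1 + \E[k_2])$, and $\E[k_2]$
is within 1 of $k_1\lambda/(1-a)$. The total is therefore
$\Theta(\lambda^2a^{-2}(1-a)^{-2}\ln(2/\delta))$, which has the stated order.
\end{proof}

The averaging also repairs a constant. With these values of $k_1$ and $k_2$,
the tail bound used in~\cite{hs} allows each phase a failure probability of
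$\delta$ when $\lambda = 1$, so the union bound there gives $2\delta$.
Equation~\eqref{EQN:average} shows that the claimed value $\delta$ is correct.

\section{Omnithermal approximation}
\label{SEC:omnithermal}

An estimate of $\mu(B)/\mu(A(b))$ that is accurate for every
$b \in [\beta_{B'},\beta_B]$ at once is called \emph{omnithermal}
in~\cite{hs}. As in that paper, the tool is Doob's
inequality~\cite[Theorem 1.3.8(i)]{ks}: if $M_t$ is a nonnegative right
continuous submartingale and $c > 0$, then
$\Pr(\sup_{t \in [0,\lambda]} M_t \geq c) \leq \E[M_\lambda]/c$.

\begin{thm}[Theorem 6.1 of~\cite{hs}]
\label{THM:process}
Let $\Pi$ be a Poisson process of rate $k$. For all $a,\lambda > 0$,
\[
\Pr\left(\sup_{t \in [0,\lambda]} |\Pi(t) - kt| \geq ka\right)
 \leq 2\exp\left(-\frac{ka^2}{2\lambda}\left(1-\frac{a}{\lambda}\right)\right).
\]
\end{thm}

\begin{proof}
The bound is trivial if $a > \lambda$. Otherwise let $\theta = \pm a/\lambda$.
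Then $M_t = \exp(\theta(\Pi(t) - kt))$ is an integrable convex function of a
right continuous martingale, and so is a submartingale. For each sign of
$\theta$, apply Doob's inequality with $c = \exp(ka^2/\lambda)$, and bound
$\E[M_\lambda]$ by~\eqref{EQN:mgf}.
\end{proof}

The corollary drawn from this in~\cite{hs} sets the number of runs in terms of
the unknown $\lambda$. In fact the two phases of Section~\ref{SEC:running}
are already enough.

\begin{cor}
In the setting of Theorem~\ref{THM:main}, let $N_2(b)$ be the number of
Phase~II samples that lie outside $A(b)$. With probability greater than
$1-\delta$, the estimate $\exp(N_2(b)/k_2)$ is within a factor of $1+\epsilon$
of $\mu(B)/\mu(A(b))$ for every $b \in [\beta_{B'},\beta_B]$.
\end{cor}

\begin{proof}
Given $N_1$, the arrival times $S_i$ of the $k_2$ runs together form a Poisson
process $\Pi$ of rate $k_2$. Continuing a run after it stops adds only samples
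in $B'$, so~\eqref{EQN:count} places $N_2(b)$ between $\Pi(\tau(b)-)$ and
$\Pi(\tau(b))$. Hence for all $b$ in the given range,
\[
|N_2(b) - k_2\tau(b)| \leq \sup_{t \in [0,\lambda]} |\Pi(t) - k_2t|.
\]
Let $F$ be the event that the supremum is at least $k_2a$.
Theorem~\ref{THM:process} gives~\eqref{EQN:conditional} for this event,
and~\eqref{EQN:average} follows as before.
\end{proof}

\section{Conclusions and further work}
\label{SEC:conclusions}

The proof never asks Phase I to estimate $\lambda$ well, and so it adapts to
other parameters without change. Take any $k_1$, let
$k_2 = \lceil rN_1 \rceil$ for some $r > 0$, and write $y = ra^2(1-a)/2$. For
$\lambda \geq 1$ the same two lines give
\[
\Pr(F) \leq 2\exp\big(-k_1\lambda(1-e^{-y/\lambda})\big)
 \leq 2\exp\big(-k_1(1-e^{-y})\big).
\]
For instance, $y = 1$ allows a first phase of only
$\lceil 1.6\ln(2/\delta) \rceil$ runs, comparable to that of~\cite{bghp}. For
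Gibbs distributions there are algorithms whose cost is nearly linear in
$\lambda$~\cite{kolmogorov,hklyz}. It would be interesting to know whether
averaging in this way can shorten their analysis too.

\end{document}
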